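\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title{Simple Manifolds with No Convex Foliation: A Short Proof via the Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of S. Amar's theorem that, in every dimension $n\geq 3$, an oscillating perturbation of a round ball can be simple and yet have no convex foliation. The perturbation is given by one formula in all dimensions. We check simplicity on the metric cone, where the geodesic equations reduce in a limit to uniform straight-line motion and a single scalar equation. The proof uses no curvature computation or index form, and it treats all geodesics at once.
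\end{abstract}

\tableofcontents

\section{Introduction}

The X-ray transform of a function on a compact Riemannian manifold with boundary $M$ records its integrals over the maximal geodesics. G. Uhlmann and A. Vasy \cite{UV} inverted this transform in dimension at least three by recovering the function layer by layer, starting from the boundary. Their method was later extended to tensors \cite{SUV18}, to matrix weights \cite{PSUZ} and to boundary rigidity \cite{SUV21}. It requires the layers to be convex, and we use the formulation of this requirement given in \cite{Amar}.

\begin{definition}
A convex foliation of $M$ is a smooth function $\rho:M\to[0,\infty)$ with $\rho^{-1}(0)=\partial M$ for which there is a $T>0$ such that $\{\rho\geq T\}$ has empty interior and
\begin{equation}
 d\rho\neq0,\qquad \Hess(\rho)|_{\ker d\rho}<0\qquad\text{on }\{\rho<T\}.
\end{equation}
\end{definition}

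The other standard hypothesis in the subject is that $M$ be \emph{simple}: it is connected, its boundary is strictly convex, every geodesic leaves it in finite time, and it has no conjugate points \cite[Definition 3.8.1]{PSU}. Uhlmann and Vasy asked whether simplicity guarantees a convex foliation. Amar \cite[Theorem 1.1]{Amar} showed that it does not, in any dimension $n\geq3$. We give a shorter proof of his theorem, in the following form.

Let $h=\sum_j d\omega_j^2$ be the round metric on $\mathbb S^{n-1}=\{\omega\in\mathbb R^n:|\omega|=1\}$. Fix a smooth function $\psi$ with compact support in $(1,3)$ and $\psi'(2)\geq4$. An example is $\psi(s)=4(s-2)\exp\big(1-\frac1{1-4(s-2)^2}\big)$ for $|s-2|<\frac12$, extended by zero.

\begin{theorem}\label{thm:main}
Let $n\geq3$ and
\begin{equation}\label{eq:Q}
 Q_N=h-\sigma_N^2,\qquad \sigma_N=\sqrt2\,\sum_{j=1}^n\cos(N^j\omega_j)\,d\omega_j .
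\end{equation}
If $N$ is large enough, and $\epsilon>0$ is small enough depending on $N$, then
\begin{equation}
 g_{\epsilon,N}=dr^2+\sin^2(r)\,h+\epsilon^2\psi\left(\frac{\pi/2-r}{\epsilon}\right)Q_N,\qquad 0\leq r\leq\pi/2-\epsilon,
\end{equation}
is a simple metric on the $n$-dimensional ball and admits no convex foliation.
\end{theorem}

The restriction on the dimension is necessary, since simple surfaces carry strictly convex functions \cite[Lemma 2.2]{PSUZ}. Several counterexamples in higher dimensions were found independently in 2026. Besides Amar's, there is K. Lam's conformally flat simple five-ball containing a closed minimal surface \cite{Lam}, and there are examples containing geodesic nets, due to Q. Jia \cite{Jia} and to D. Korshunov and A. Petrunin \cite{Pet}. We know the geodesic net examples only through the accounts in \cite{Amar,Lam,Yi}. The proofs of Amar and Lam both estimate the curvature in a thin shell, control the time that geodesics take to exit, and deduce that the index form is positive. This scheme goes back to R. Gulliver \cite{Gul}. In \cite{Amar} it is carried out separately for three classes of geodesics, and the oscillating tensor is built on $\mathbb S^2$ with cutoffs and then lifted one dimension at a time.

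We take from \cite{Amar} the form of the metric, the use of a coordinate sphere as a barrier, and the idea of exploiting, through integration by parts, the smallness of the integrals of $Q_N$ along great circles. Two ingredients are different. The first is the tensor \eqref{eq:Q}, whose rapidly increasing frequencies are borrowed from the corrugations of Nash and Kuiper \cite{Nash,Kuiper}. The second is the proof of simplicity. The geodesics of a manifold are the projections of those of its metric cone; this is classical (see \cite[Section 3.6]{BBI}), and for the sphere it underlies the gnomonic projection. Our observation is that, after stretching one coordinate, the geodesic equations of the cone over $g_{\epsilon,N}$ extend smoothly to $\epsilon=0$, where they are triangular. It is then enough to study one scalar equation at $\epsilon=0$. No result of the papers above is used in the proof.

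\section{Criteria for Non-Convexity and for Simplicity}

We begin with one sufficient condition for each half of the theorem.

\subsection{An Obstruction to Convex Foliations}

The first is the first-contact argument of \cite[Proposition 2.1]{Amar}, phrased in terms of geodesics.

\begin{proposition}\label{prop:barrier}
Let $\Omega\subset\operatorname{int}(M)$ be a compact set with nonempty interior. If each point of $\Omega$ is the midpoint of a nonconstant geodesic segment contained in $\Omega$, then $M$ has no convex foliation.
\end{proposition}

\begin{proof}
Suppose that $\rho$ is a convex foliation, and let $x$ minimize $\rho$ on $\Omega$. Since $\Omega$ has nonempty interior, $\rho(x)<T$. Let $\gamma$ be a nonconstant geodesic segment in $\Omega$ with midpoint $\gamma(0)=x$, and put $X=\dot\gamma(0)$. The function $\rho\circ\gamma$ has a minimum at $0$. Hence $d\rho(X)=0$ and $\Hess(\rho)(X,X)\geq0$, a contradiction.
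\end{proof}

\subsection{Reading Simplicity off the Cone}

Let $(\Sigma,g)$ be a Riemannian manifold without boundary. Its cone is $\mathcal C=(0,\infty)\times\Sigma$ with the metric $G=d\lambda^2+\lambda^2g$. We write $\pr:\mathcal C\to\Sigma$ for the projection.

\begin{proposition}\label{prop:cone}
Let $M\subset\Sigma$ be a compact connected domain with smooth, strictly convex boundary. Suppose that for each $x\in M$ and each nonzero $X\in T_x\Sigma$ there is a geodesic $c:[0,1]\to\mathcal C$ such that
\begin{itemize}
\item[(i)] $\pr\circ\, c$ starts at $x$, and its initial velocity is a positive multiple of $X$;
\item[(ii)] $\pr(c(1))\notin M$;
\item[(iii)] the differential of $\exp^G_{c(0)}$ is invertible at $t\dot c(0)$ for $0<t\leq1$.
\end{itemize}
Then $M$ is simple.
\end{proposition}

\begin{proof}
Let $(\lambda(t),y(t))$ be any geodesic of $\mathcal C$. The Euler--Lagrange equation of $\dot\lambda^2+\lambda^2g(\dot y,\dot y)$ in the variable $y$ says that $\lambda^2\dot y$ is parallel along $y$. Therefore
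\begin{equation}\label{eq:project}
 y(t)=\exp^g_{y(0)}\big(\tau(t)\dot y(0)\big),\qquad \tau(t)=\int_0^t\frac{\lambda(0)^2}{\lambda(u)^2}\,du .
\end{equation}
In particular, for $z\in\mathcal C$ above $x$,
\begin{equation}\label{eq:factor}
 \pr\circ\exp^G_z=\exp_x^g\circ\,\Phi ,
\end{equation}
where $\Phi$ sends the initial velocity of the cone geodesic to $\tau(1)\dot y(0)$. The map $\Phi$ is smooth on the domain of $\exp_z^G$.

Now take $c=(\lambda,y)$ as in the statement and $z=c(0)$. By (i), $\gamma(u)=\exp_x^g(u\dot y(0))$ is the geodesic from $x$ in the direction $X$. By (ii) and \eqref{eq:project}, it leaves $M$ before time $\tau(1)$. By (iii), the left side of \eqref{eq:factor} is a submersion at $t\dot c(0)$, so $\exp_x^g$ is a submersion at $\Phi(t\dot c(0))=\tau(t)\dot y(0)$. As $t$ runs over $(0,1]$, $\tau(t)$ runs over $(0,\tau(1)]$. Thus $\gamma$ leaves $M$ without meeting a point conjugate to $x$. Since $x$ and $X$ were arbitrary, $M$ is simple.
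\end{proof}

\section{An Explicit Oscillating Metric}

Let $\Sigma=\{r<\pi/2\}$ be the open hemisphere and $M=\{r\leq\pi/2-\epsilon\}$. For a smooth symmetric $2$-tensor $Q$ on $\mathbb S^{n-1}$, put
\begin{equation}\label{eq:g}
 g=dr^2+H,\qquad H=\sin^2(r)\,h+\epsilon^2\psi\left(\frac{\pi/2-r}{\epsilon}\right)Q .
\end{equation}
The last term is $O(\epsilon^2)$ and is supported in $\pi/2-3\epsilon<r<\pi/2-\epsilon$. So for small $\epsilon$, $g$ is a smooth Riemannian metric on $\Sigma$. It is round near $\partial M$, and hence $\partial M$ is strictly convex.

We need only two properties of the tensor $Q_N$ in \eqref{eq:Q}. First, by its definition,
\begin{equation}\label{eq:kernel}
 Q_N=h\ \text{ on }\ker\sigma_N,\qquad \dim\ker\sigma_N\geq n-2\ \text{ at every point of }\mathbb S^{n-1}.
\end{equation}
Second, for $N\geq 1$, every unit-speed great circle $\alpha$ and every $0\leq\ell\leq\pi$,
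\begin{equation}\label{eq:cancel}
 \left|\int_0^\ell Q_N(\alpha',\alpha')\,d\theta\right|\leq\frac{17n(n+1)}{N}.
\end{equation}
This takes one integration by parts, which is done in Appendix \ref{app}.

\subsection{The Metric has no Convex Foliation}\label{sec:nofol}

Take $Q=Q_N$ and $\Omega=\{r\leq\pi/2-2\epsilon\}$. Since $n\geq3$, at each point of $\partial\Omega$ there is a tangent vector $X\in\ker\sigma_N$ with $h(X,X)=1$. The geodesic with initial velocity $X$ has $\dot r(0)=0$. By the radial geodesic equation and \eqref{eq:kernel},
\begin{equation}\label{eq:concave}
 \ddot r(0)=\tfrac12(\partial_rH)(X,X)=\tfrac12\big(\sin(4\epsilon)-\epsilon\psi'(2)\big)<0 .
\end{equation}
This geodesic therefore stays in $\Omega$ for a short time in both directions. The same is true of any geodesic through an interior point of $\Omega$. By Proposition \ref{prop:barrier}, $(M,g_{\epsilon,N})$ has no convex foliation.

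\subsection{Simplicity of the Metric}

\begin{proposition}\label{prop:simple}
There is a $\delta>0$, depending only on $\psi$, with the following property. If
\begin{equation}\label{eq:hyp}
 \left|\int_0^\ell Q(\alpha',\alpha')\,d\theta\right|\leq\delta
\end{equation}
for every unit-speed great circle $\alpha$ and every $0\leq\ell\leq\pi$, then the metric \eqref{eq:g} is simple on $M$ for all sufficiently small $\epsilon>0$.
\end{proposition}

By \eqref{eq:cancel}, $Q_N$ satisfies \eqref{eq:hyp} once $N\geq17n(n+1)/\delta$. Together with Section \ref{sec:nofol}, the proposition therefore proves Theorem \ref{thm:main}.

\medskip\noindent\textbf{Proof of Proposition \ref{prop:simple}.}

\smallskip\noindent\emph{Step 1) The geodesic equations of the cone.}
Identify the cone over $(\Sigma,g)$ with the half-space $\{(\xi,\eta)\in\mathbb R^n\times\mathbb R:\eta>0\}$ by
\begin{equation}\label{eq:coords}
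 \xi=\lambda\sin(r)\,\omega,\qquad \epsilon\eta=\lambda\cos(r).
\end{equation}
The cone over the round metric is the Euclidean metric $|d\xi|^2+\epsilon^2d\eta^2$. Hence
\begin{equation}
 G=|d\xi|^2+\epsilon^2\big(d\eta^2+P_\epsilon\big),\qquad
 P_\epsilon=(|\xi|^2+\epsilon^2\eta^2)\,\psi(s_\epsilon)\,Q(d\omega,d\omega),
\end{equation}
where $\omega=\xi/|\xi|$ and
\begin{equation}
 s_\epsilon=\frac{\pi/2-r}{\epsilon}=\frac1\epsilon\arctan\frac{\epsilon\eta}{|\xi|}=\int_0^{\eta/|\xi|}\frac{du}{1+\epsilon^2u^2}.
\end{equation}
The last expression is smooth in $\epsilon$, including at $\epsilon=0$. For $|\epsilon|<1/4$ it exceeds $3$ when $\eta\geq4|\xi|$, so $P_\epsilon$ vanishes unless $|\xi|\leq\eta\leq4|\xi|$. Thus $P_\epsilon$ is a quadratic form in $d\xi$ whose matrix is smooth in $(\xi,\eta,\epsilon)$. The matrix is also bounded, being homogeneous of degree zero in $(\xi,\eta)$.

The Euler--Lagrange equations of $G$, with the second divided by $\epsilon^2$, are
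\begin{equation}\label{eq:system}
 \frac{d}{dt}\big(\dot\xi+\epsilon^2P_\epsilon\dot\xi\big)=\frac{\epsilon^2}{2}(\partial_\xi P_\epsilon)(\dot\xi,\dot\xi),\qquad
 \ddot\eta=\frac12(\partial_\eta P_\epsilon)(\dot\xi,\dot\xi).
\end{equation}
For small $|\epsilon|$ the matrix $\mathrm{Id}+\epsilon^2P_\epsilon$ is invertible. So \eqref{eq:system} can be solved for $(\ddot\xi,\ddot\eta)$, and the resulting system on the half-space \emph{depends smoothly on $\epsilon$ near $0$}. At $\epsilon=0$ it reads
\begin{equation}\label{eq:limit}
 \ddot\xi=0,\qquad \ddot\eta=\frac{|\xi|}{2}\,\psi'\!\left(\frac{\eta}{|\xi|}\right)Q(\dot\omega,\dot\omega),
\end{equation}
where the right side is understood to be zero near $\xi=0$.

Let $E_{\epsilon,p}(v,b)=(\xi(1),\eta(1))$ be the position at time $1$ of the solution of \eqref{eq:system} with initial position $(p,1)$ and initial velocity $(v,b)$. For $\epsilon>0$, the map $E_{\epsilon,p}$ is the exponential map of $G$ at $(p,1)$.

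\smallskip\noindent\emph{Step 2) The limit $\epsilon=0$.}

\begin{lemma}\label{lem:limit}
There is a $\delta>0$, depending only on $\psi$, such that \eqref{eq:hyp} implies the following for all $|p|\leq1$ and $|v|\leq3$. The map $E_{0,p}$ is defined at $(v,0)$, and its differential there is invertible. If $|v|=3$, the point $E_{0,p}(v,0)$ lies in $\{|\xi|>\eta\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:limit}, $\xi=p+tv$. Put $L=|p\wedge v|\leq3$. If $L>0$, the radial projection of this line is $\omega(t)=\alpha(\theta(t))$ for a unit-speed great circle $\alpha$, where $\theta(0)=0$, $\dot\theta=L/|\xi|^2$ and $\theta<\pi$. Set
\[
 U(t)=\int_0^{\theta(t)}Q(\alpha',\alpha')\,d\theta,\qquad\text{so that}\qquad Q(\dot\omega,\dot\omega)=\frac{L}{|\xi|^2}\,\dot U .
\]
If $L=0$, then $\dot\omega=0$ wherever $\xi\neq0$, and we set $U=0$. In both cases the equation for $\eta$ is
\begin{equation}\label{eq:scalar}
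 \ddot\eta=F(t,\eta)\,\dot U,\qquad F(t,\eta)=\frac{L}{2|p+tv|}\,\psi'\!\left(\frac{\eta}{|p+tv|}\right).
\end{equation}
In the region $0\leq t\leq1$, $\eta\geq1/2$, the function $F$ vanishes unless $|p+tv|\geq1/6$. So in this region $F$ and its partial derivatives of order at most two are bounded by a constant $K>0$ depending only on $\psi$. We take $\delta=1/(12K)$. Since $U(0)=0$ and $|U|\leq\delta$ by \eqref{eq:hyp}, integration by parts gives
\begin{equation}\label{eq:ibp}
 \left|\int_0^t\varphi\,\dot U\right|\leq\delta\Big(\max_{[0,t]}|\varphi|+\max_{[0,t]}|\dot\varphi|\Big)
\end{equation}
for $0\leq t\leq1$ and every $C^1$ function $\varphi$. We apply this twice.

First let $\eta(0)=1$ and $\dot\eta(0)=0$. As long as $|\dot\eta|\leq1/2$ and $t\leq1$, we have $1/2\leq\eta\leq3/2$, and \eqref{eq:ibp} with $\varphi=F(t,\eta(t))$ gives $|\dot\eta|\leq3K\delta=1/4$. So $|\dot\eta|$ never reaches $1/2$, and the solution exists on $[0,1]$ and satisfies these bounds there. If $|v|=3$, then $|\xi(1)|\geq2>\eta(1)$.

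Next, $E_{0,p}(v,b)=(p+v,\eta(1))$ has a block triangular differential. Its determinant at $(v,0)$ is $\zeta(1)$, where $\zeta=\partial\eta/\partial b|_{b=0}$. Since $F$ and $U$ do not depend on $b$, differentiating \eqref{eq:scalar} gives
\[
 \ddot\zeta=\partial_\eta F(t,\eta)\,\zeta\,\dot U,\qquad \zeta(0)=0,\qquad\dot\zeta(0)=1 .
\]
Let $m=\max_{[0,1]}|\dot\zeta|$, so that $|\zeta|\leq m$. Then \eqref{eq:ibp} with $\varphi=\partial_\eta F(t,\eta(t))\,\zeta(t)$ gives $|\dot\zeta-1|\leq4K\delta m=m/3$. Hence $m\leq3/2$, so $\dot\zeta\geq1/2$, and $\zeta(1)\geq1/2$.
\end{proof}

\noindent\emph{Step 3) Small $\epsilon>0$.}
Fix $Q$ satisfying \eqref{eq:hyp}. Solutions of \eqref{eq:system} depend smoothly on $\epsilon$ and on the initial data, so each conclusion of Lemma \ref{lem:limit} is an open condition on $(\epsilon,p,v)$. The sets $\{|p|\leq1,\ |v|\leq3\}$ and $\{|p|\leq1,\ |v|=3\}$ are compact. Therefore, for all sufficiently small $\epsilon>0$, the lemma holds with $E_{\epsilon,p}$ in place of $E_{0,p}$.

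By \eqref{eq:coords}, the slice $\{\eta=1\}$ projects diffeomorphically onto $\Sigma$, and every point above $M$ satisfies
\begin{equation}\label{eq:inside}
 |\xi|/\eta=\epsilon\tan r\leq\epsilon\cot\epsilon<1 .
\end{equation}
Given $x\in M$ and $0\neq X\in T_x\Sigma$, let $(p,1)$ be the point of the slice above $x$, so that $|p|<1$. Choose $v$ with $|v|=3$ such that $(v,0)$ projects to a positive multiple of $X$. The geodesic $c(t)=E_{\epsilon,p}(tv,0)$, $0\leq t\leq1$, then satisfies condition (i) of Proposition \ref{prop:cone}. It ends in $\{|\xi|>\eta\}$, which gives (ii) by \eqref{eq:inside}. The differential of $E_{\epsilon,p}$ is invertible at each $(tv,0)$, which is (iii). Hence $M$ is simple. \hfill$\Box$

\medskip

We close with three remarks. First, \eqref{eq:concave} holds for every $h$-unit vector in $\ker\sigma_N$. The barrier is thus strictly concave along a subspace of dimension at least $n-2$ at each point. This is the codimension two refinement for which \cite[Appendix A]{Amar} outlines a separate inductive construction. Second, Proposition \ref{prop:simple} also covers Amar's own tensors $\operatorname{sym}\nabla V_N$, for which the integral in \eqref{eq:hyp} is at most $2\|V_N\|_\infty\to0$. Third, our threshold for $\epsilon$ comes from compactness, whereas \cite[Proposition 3.1]{Amar} expresses it through the $C^2$ norm of $Q$ and an unspecified constant. The theorem does not require that information.

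\section{Declarations}

\textbf{Use of AI.} The argument and the text of this paper were produced by an AI system.

\begin{thebibliography}{99}

\bibitem{Amar} S. Amar, \emph{A simple manifold with no convex foliation in three dimensions and above}, arXiv:2611.39351 (2026).

\bibitem{BBI} D. Burago, Y. Burago and S. Ivanov, \emph{A Course in Metric Geometry}, Graduate Studies in Mathematics 33, American Mathematical Society, 2001.

\bibitem{Gul} R. Gulliver, \emph{On the variety of manifolds without conjugate points}, Trans. Amer. Math. Soc. 210 (1975), 185--201.

\bibitem{Jia} Q. Jia, \emph{A simple metric that does not admit convex foliation}, online draft (2026).

\bibitem{Kuiper} N. H. Kuiper, \emph{On $C^1$-isometric imbeddings I, II}, Indag. Math. 17 (1955), 545--556, 683--689.

\bibitem{Lam} K. Lam, \emph{Simple manifolds need not admit strictly convex foliations}, arXiv:2611.39358 (2026).

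\bibitem{Nash} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954), 383--396.

\bibitem{PSU} G. P. Paternain, M. Salo and G. Uhlmann, \emph{Geometric Inverse Problems: With Emphasis on Two Dimensions}, Cambridge University Press, 2023.

\bibitem{PSUZ} G. P. Paternain, M. Salo, G. Uhlmann and H. Zhou, \emph{The geodesic X-ray transform with matrix weights}, Amer. J. Math. 141 (2019), 1707--1750.

\bibitem{Pet} A. Petrunin, MathOverflow post adapting a construction of D. Korshunov (2026), as cited in \cite{Amar,Lam,Yi}.

\bibitem{SUV18} P. Stefanov, G. Uhlmann and A. Vasy, \emph{Inverting the local geodesic X-ray transform on tensors}, J. Anal. Math. 136 (2018), 151--208.

\bibitem{SUV21} P. Stefanov, G. Uhlmann and A. Vasy, \emph{Local and global boundary rigidity and the geodesic X-ray transform in the normal gauge}, Ann. of Math. 194 (2021), 1--95.

\bibitem{UV} G. Uhlmann and A. Vasy, \emph{The inverse problem for the local geodesic ray transform}, Invent. Math. 205 (2016), 83--120.

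\bibitem{Yi} Y. Yi, \emph{Rigidity of simple Riemannian manifolds from semidefinite boundary Hessians of distance difference functions}, arXiv:2612.02842 (2026).

\end{thebibliography}

\appendix

\section{Proof of the cancellation estimate for $Q_N$}\label{app}

We prove \eqref{eq:cancel}. Expanding the square in \eqref{eq:Q} and using $h=\sum_jd\omega_j^2$ gives
\begin{equation}
 -Q_N=\sum_j\cos(2N^j\omega_j)\,d\omega_j^2+4\sum_{i<j}\cos(N^i\omega_i)\cos(N^j\omega_j)\,d\omega_i\,d\omega_j .
\end{equation}
Along a unit-speed great circle $\alpha$, each of these $n(n+1)/2$ terms has the form $AB'$, with
\begin{equation}
 A=\alpha_j',\quad B=\frac{\sin(2N^j\alpha_j)}{2N^j}
 \qquad\text{or}\qquad
 A=4\cos(N^i\alpha_i)\,\alpha_i',\quad B=\frac{\sin(N^j\alpha_j)}{N^j}\quad(i<j).
\end{equation}
Since $|\alpha'|=|\alpha''|=1$, in both cases $|A|\leq4$, $|A'|\leq8N^{j-1}$ and $|B|\leq N^{-j}$. For $0\leq\ell\leq\pi$, integration by parts therefore gives
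\begin{equation}
 \left|\int_0^\ell AB'\,d\theta\right|\leq N^{-j}\big(8+8\pi N^{j-1}\big)\leq\frac{34}{N}.
\end{equation}
Summing over the terms yields \eqref{eq:cancel}. \hfill$\Box$

\end{document}
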